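\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ip}{Inverse Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The three-spectra inverse problem for Sturm-Liouville operators\\ on graphs with arbitrarily many cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
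\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider Sturm-Liouville operators on compact simple graphs with rationally independent edge lengths. Suppose that the graph is 2-connected and its vertices have odd degrees. We prove that three spectra, obtained by changing the conditions in any two vertices, determine every real integrable potential for which no two edges share a Dirichlet eigenvalue. No part of the potential is known in advance, and the number of cycles is arbitrary. If the graph has $n \ge 2$ end blocks, then $n+1$ spectra suffice. Vertices of even degree at least four are admitted under generic weighted matching conditions.

\vspace{1cm}

{\large\bf 1. Introduction}

\medskip

The subject of this paper is the recovery of the potential of a Sturm-Liouville operator on a metric graph from its eigenvalues. On an interval, two spectra are enough \cite{Borg46, Mar77, FY01}. On a graph, the basic question is how many spectra are needed and where they have to be measured. Accounts of the field can be found in \cite{BK13, Yur16, Kur24}.

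Uniqueness theorems for trees are due to Belishev \cite{Bel04}, Brown and Weikard \cite{BW05}, and Yurko \cite{Yur05}, who recovered the potential on a tree with $b$ boundary vertices from $b$ spectra. Bondarenko and Shieh \cite{BS15} showed that $b-1$ spectra suffice when the potential is given on one edge. They observed that further savings depend on the position of the known edges, and pointed to graphs with cycles as a next step. See \cite{Bon17} for more results with partial information.

The known methods for graphs with cycles rely on additional data. Yurko \cite{Yur10, Yur16} uses spectra of problems in which the cycles are cut. Kurasov \cite{Kur24} uses either contact sets large enough to dismantle the graph, or magnetic fluxes through the cycles. Avdonin and Edward \cite{AE25} treat a ring with two attached edges by means of a measurement on the ring. In these approaches the edges are reached one after another, and the amount of data grows with the graph.

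In this paper, we show that for rationally independent lengths this growth is unnecessary. For example, take any 2-connected cubic graph with the standard matching conditions, and any two of its vertices. Impose the Dirichlet condition in both of them, then only in the first, then only in the second. The three resulting spectra determine the potential on all the edges, provided that no two edges have a common Dirichlet eigenvalue. This proviso holds for the zero potential and for a generic one, and it is not imposed on the competing potential. For the tree considered in \cite{BS15}, the theorem removes the assumption that the potential is given on an edge. Our proof gives uniqueness only, and it does not cover the standard conditions in unobserved vertices of even degree.

The proof treats all the edges at once. If two potentials have the same spectra, their difference solves a linear system whose coefficients are asymptotically trigonometric polynomials. We pass from this system to an algebraic one, and show by a convexity argument that the latter has only trivial solutions. Several ingredients come from earlier work. We use the scattering description of a graph \cite{KS99}, and we single out paths by rational independence, as was done for the zero potential in \cite{GS01, KN05}. The step from square summable to finitely supported solutions adapts a dimension count known for amenable groups \cite{Elek03}. The size of a subspace is measured by an analogue of its Diophantine height \cite{Sch67}. Our condition on the vertices excludes the balanced vertices of resonance theory \cite{DP11, DEL10}, and a non-resonance condition similar to ours appears in \cite{Kur24}.

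{\it Section~2} fixes the notation and recalls the known facts. In {\it Section~3}, we state the inverse problem and derive the uniqueness theorem from three lemmas. These lemmas are proved in {\it Section~4}. The examples of {\it Section~5} show the role of the assumptions.

\bigskip

{\large\bf 2. Inverse problems on a graph}

\medskip

Let $G$ be a compact connected graph without loops and multiple edges, with the vertex set $V$ and the edges $e_j$, $j = \overline{1,m}$, $m \ge 2$. We identify $e_j$ with $[0,T_j]$ and put $T = (T_1,\dots,T_m)$, $|G| = \sum T_j$, $T_{\min} = \min T_j$. Let $E_v$ be the set of edges at $v$, and let $\partial G$ be the set of vertices of degree one. The symbol $y_j'(v)$ means the derivative at $v$ directed into $e_j$. A {\it path} never visits a vertex twice.

Consider the equation
\begin{equation} \label{eqv}
-y_j'' + q_j y_j = \la y_j, \quad j = \overline{1,m}, \qquad \la = \rho^2,
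\end{equation}
with real $q_j \in L(0,T_j)$, and the matching conditions
\begin{equation} \label{MC}
y_j(v) = y_i(v) \quad (e_j, e_i \in E_v), \qquad \sum_{e_j \in E_v} \be_j y_j'(v) = 0.
\end{equation}
The weights $\be_j > 0$ are given. The {\it standard} conditions correspond to $\be_j = 1$. Put $\kappa_v = \sum_{e_j \in E_v} \be_j$.

Fix a set $B = \{v_1, v_2, \dots\} \subset V$ of at least two {\it observed} vertices, and denote
$$
I = V \setminus (B \cup \partial G), \qquad U = I \cup B.
$$
An edge with an end in $\partial G \setminus B$ is called {\it hidden}, and the other edges are called {\it main}. Let $L_0$ be the problem for \eqref{eqv} with the conditions \eqref{MC} in $I$ and the Dirichlet conditions in all the other vertices. For $v_k \in B$, let $L_k$ be obtained from $L_0$ by replacing the Dirichlet condition in $v_k$ with \eqref{MC}. If $v_k \in \partial G$, this is the Neumann condition. These problems are self-adjoint in $\bigoplus L_2((0,T_j), \be_j\,dx)$. Their spectra, counted with multiplicities, are denoted by $\Lambda_0$ and $\Lambda_k$. For a tree, these are the spectra used in \cite{Yur05, BS15}.

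Let $C_j, C_j', S_j, S_j'$ be the values at $x = T_j$ of the solutions on $e_j$ with the initial data $(1,0)$ and $(0,1)$, and of their derivatives. Consider solutions of \eqref{eqv} that are continuous on $G$ and vanish on $\partial G \setminus B$. The {\it vertex matrix} $N(\la)$ maps their values in $U$ to the sums $\sum_{e_j \in E_v} \be_j y_j'(v)$, $v \in U$. It is the sum of the blocks
\begin{equation} \label{block}
\frac{\be_j}{S_j} \begin{pmatrix} -C_j & 1 \\ 1 & -S_j' \end{pmatrix},
\end{equation}
placed in the rows and columns of the ends of $e_j$, the vertices outside $U$ being omitted. The {\it Weyl matrix} is $M = N_{BB} - N_{BI} N_{II}^{-1} N_{IB}$.

Denote by $\E[a,b]$ the class of entire functions such that
$$
|f(\rho)| \le C (1+|\rho|)^C \max\{|e^{ia\rho}|, |e^{ib\rho}|\}.
$$
They are the Fourier transforms of distributions supported in $[a,b]$. For $z = (z_1,\dots,z_m)$ and $\nu \in \mathbb Z^m$, we call $\nu \cdot T$ the {\it frequency} of the monomial $z^\nu$. We write $e^{i\rho T} = (e^{i\rho T_j})_{j=1}^m$. We shall use the following standard facts (see \cite{Mar77, FY01} for the facts on a single edge).

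\smallskip

(F1) The determinant of \eqref{block} equals $\be_j^2 C_j'/S_j$. Hence, if $\Delta$ is a minor of $N$ of order $s$ multiplied by $\prod S_j$, then $(i\rho)^{m-s}\Delta$ is a polynomial of degree at most one in each group $(C_j, S_j', i\rho S_j, C_j'/(i\rho))$. So $\Delta$ is entire in $\la$ and belongs to $\E[-|G|,|G|]$. For real $\rho$,
$$
(i\rho)^{m-s}\Delta = P(e^{i\rho T}) + O(\rho^{-1}),
$$
where the Laurent polynomial $P$ corresponds to $q = 0$. In particular,
$$
\Delta_0 = \det N_{II} \prod S_j, \qquad \Delta_k = \Delta_0 M_{kk}
$$
are the characteristic determinants of $L_0$ and $L_k$. Their zeros are the eigenvalues, with multiplicities.

\smallskip

(F2) As $\rho \to i\iy$, we have $N/(i\rho) \to \diag(\kappa_v)$, the off-diagonal entries of $N/(i\rho)$ are $O(e^{-T_{\min}|\rho|})$, and $\rho S_j \sim \sin \rho T_j$.

\smallskip

(F3) The zeros of $S_j$ are the Dirichlet eigenvalues of the edge $e_j = [u,v]$, and they are simple. At such a point the block \eqref{block} has the residue $-\be_j \phi \phi^T$, where $\phi = (\varphi'(u), \varphi'(v))^T$ and $\varphi$ is the normalized eigenfunction. Both entries of $\phi$ are nonzero. Each $N_{vv}$ is a nonconstant Herglotz function, so its zeros and poles are real and simple. Its poles are the Dirichlet eigenvalues of the edges of $E_v$.

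\smallskip

(F4) The Dirichlet eigenvalues of $e_j$ together with the numbers $\varphi'(u)^2$ determine $q_j$. The same is true of either diagonal entry of \eqref{block}.

\bigskip

{\large\bf 3. Uniqueness of the solution}

\medskip

By a {\it $B$-path} we mean a path that joins two different vertices of $B$ and has all its inner vertices in $I$. We make the following assumptions.

\smallskip

(A1) The lengths $T_1, \dots, T_m$ are linearly independent over $\mathbb Q$.

(A2) Each $v \in I$ has degree at least three, and $\sum_{e_j \in E_v} \pm\be_j \ne 0$ for every choice of signs.

(A3) Each main edge lies on a $B$-path, and no two hidden edges have a common vertex.

(A4) For each $v_k \in B$ and each edge, there is a path from $v_k$ to an end of this edge whose vertices, except $v_k$, belong to $I$. The path may consist of $v_k$ alone.

\smallskip

For the standard conditions, (A2) means that the vertices of $I$ have odd degrees. For arbitrary degrees at least three, it excludes finitely many hyperplanes of weights. If $|B| = 2$ and no hidden edge has an end in $B$, then (A4) follows from (A3).

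We call $q$ {\it non-resonant} if no two edges have a common Dirichlet eigenvalue. By (A1), the zero potential is non-resonant. For any $q$, the potential $[q_j + c_j]_{j=1}^m$ is non-resonant for all $c \in \mathbb R^m$ outside countably many hyperplanes.

\begin{ip} \label{ip:main}
Given the spectra $\Lambda_0$ and $\Lambda_k$, $v_k \in B$, find the potential $q$ on $G$.
\end{ip}

Let $q$ and $\tilde q$ be real integrable potentials with the same data. Objects related to $\tilde q$ are marked with a tilde. We compare the two potentials in five steps, and non-resonance is needed only in the last two.

\smallskip

{\bf Step 1.} The functions $\Delta_k$ and $\tilde\Delta_k$ have order $1/2$ and the same zeros, so they are proportional. By (F2), their ratio tends to one as $\la \to -\iy$. Thus $\Delta_0 = \tilde\Delta_0$ and $\Delta_k = \tilde\Delta_k$, $v_k \in B$.

\smallskip

{\bf Step 2.} The diagonal of the Weyl matrix is now known. It determines the remaining entries.

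\begin{lem} \label{lem:weyl}
If $\Delta_0 = \tilde\Delta_0$ and $\Delta_k = \tilde\Delta_k$ for all $v_k \in B$, then $M = \tilde M$.
\end{lem}

{\bf Step 3.} This is the main step. Up to a diagonal factor, the observed vertices carry as much information as all the vertices of $U$ together.

\begin{lem} \label{lem:gauge}
If $M = \tilde M$, then
\begin{equation} \label{DND}
\tilde N(\la) = D(\la) N(\la) D(\la), \qquad D = \diag(D_v)_{v \in U},
\end{equation}
where $D_v = 1$ for $v \in B$, and each $D_v$ is a product of functions $(S_j/\tilde S_j)^{\pm 1}$.
\end{lem}

{\bf Step 4.} We remove the diagonal factor.

\begin{lem} \label{lem:D}
If $q$ is non-resonant, then $D_v \equiv 1$ for all $v \in U$.
\end{lem}

{\bf Step 5.} Thus $N = \tilde N$. Let $e_j = [u,v]$ be a main edge. The entry $N_{uv}$ shows that $S_j = \tilde S_j$. Let $\la_0$ be a zero of $S_j$, and consider the residue at $\la_0$ of the submatrix of $N$ with the indices $u,v$. By non-resonance, it equals $-\be_j\phi\phi^T$, so it is singular. Computed from $\tilde q$, it equals $-\be_j\tilde\phi\tilde\phi^T$ plus a nonpositive diagonal matrix coming from the other edges. Since the entries of $\tilde\phi$ are nonzero, this sum is singular only if the diagonal matrix vanishes. Hence $\varphi'(u)^2 = \tilde\varphi'(u)^2$, and $q_j = \tilde q_j$ by (F4).

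Now let $e_j$ be a hidden edge attached to $v \in U$. All the other edges of $E_v$ are main. Subtracting their contributions from $N_{vv}$ and using (F4), we obtain $q_j = \tilde q_j$.

\smallskip

We arrive at the main result of the paper.

\begin{thm} \label{thm:main}
Assume (A1)--(A4). Let $q$ and $\tilde q$ be real integrable potentials, and let $q$ be non-resonant. If $\Lambda_0 = \tilde\Lambda_0$ and $\Lambda_k = \tilde\Lambda_k$ for all $v_k \in B$, then $q = \tilde q$ almost everywhere on $G$.
\end{thm}

\begin{cor} \label{cor}
Assume (A1), and let every vertex outside $\partial G$ satisfy the condition in (A2). Then a non-resonant potential is determined among all real integrable potentials

(i) by the three spectra $\Lambda_0, \Lambda_1, \Lambda_2$, if $G$ is 2-connected and $v_1, v_2$ are any two vertices;

(ii) by the same three spectra, if $\partial G = \{v_1,v_2\}$ and every edge lies on a path from $v_1$ to $v_2$;

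(iii) by $n+1$ spectra, if $G$ has $n \ge 2$ end blocks;

(iv) by $b-n+1$ spectra, if $G$ is a tree whose $b$ boundary edges are attached to $n$ different internal vertices.
\end{cor}

Indeed, in a 2-connected graph every edge lies on a path between any two given vertices. This gives (A3) in the case (i). In the case (iii), take for $B$ one vertex of each end block, other than its cut vertex. Every block lies on a chain of blocks between two end blocks, which gives (A3). The set $I$ is connected and meets every edge, which gives (A4). In the case (iv), observe all the boundary vertices except one at each of the $n$ internal vertices.

\bigskip

{\large\bf 4. Proofs}

\medskip

Subsections 4.1--4.4 prepare the tools, and Subsections 4.5--4.7 contain the proofs of Lemmas~\ref{lem:weyl}--\ref{lem:D}.

\medskip

{\bf 4.1. From entire functions to Laurent polynomials.}
The {\it upper uniform density} of a set $Z \subset \mathbb R$ is $\limsup_{R\to\iy} \sup_t \#(Z \cap [t,t+R])/R$. We use Beurling's interpolation theorem \cite{Beu89}: if $Z$ is uniformly discrete and this density is less than $a/\pi$, then every bounded function on $Z$ is the restriction of an entire function of exponential type at most $a$, bounded on $\mathbb R$.

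\begin{lem} \label{lem:alg}
Let $P^0(z)$ be a matrix of Laurent polynomials, and let $P(\rho) = P^0(e^{i\rho T}) + o(1)$ as $\rho \to \pm\iy$. Suppose that a vector $f \not\equiv 0$ with components $f_i \in \E[a_i,b_i]$ satisfies $P(\rho)f(\rho) = 0$ for all real $\rho$ with $|\rho| \ge \rho_0$. Then for every $\eps > 0$ there is a vector $F \ne 0$ of Laurent polynomials such that $P^0F = 0$ and the frequencies of $F_i$ lie in $[a_i-\eps, b_i+\eps]$.
\end{lem}

\begin{proof}
Put $\eta = \eps/3$. Fix $\psi \in \E[-\eta/2,\eta/2]$, rapidly decreasing on $\mathbb R$, with $\psi(0) = 1$.

1. Let $\mathcal S$ be the set of vectors $u \not\equiv 0$ with $u_i \in \E[a_i-\eta,b_i+\eta]$ that tend to zero as $\rho \to \pm\iy$ and satisfy $Pu = 0$ for $|\rho| \ge \rho_0$. Put $|u| = \max|u_i|$, and let $\sigma$ bound the exponential types. Let $Z$ consist of those $x \in \sigma^{-1}\mathbb Z$ for which some $u_x \in \mathcal S$ satisfies
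$$
\sup_{\mathbb R}|u_x| = 1, \qquad |u_x(x)| \ge 1/2.
$$
Take any $u \in \mathcal S$. By Bernstein's inequality, the point of $\sigma^{-1}\mathbb Z$ nearest to a maximum point of $|u|$ belongs to $Z$, and $u$ does not vanish there.

It follows that $Z$ has positive upper uniform density. Otherwise Beurling's theorem, applied to $Z$ with one point added, gives $\chi \in \E[-\eta/2,\eta/2]$, $\chi \not\equiv 0$, that vanishes on $Z$. Then $\chi\psi f \in \mathcal S$ vanishes on $Z$, which is impossible.

2. The functions $t \mapsto \psi(t)u_x(x+t)$, $x \in Z$, are uniformly Lipschitz and dominated by $|\psi|$. Their closure in $L(\mathbb R)$ is compact and does not contain zero. So there are finitely many pairs $(i,s)$ and a number $c_0 > 0$ such that, for each $x \in Z$, one of the integrals
$$
\int_{\mathbb R} \psi(\rho-x)u_{x,i}(\rho)e^{-is\rho}\,d\rho
$$
has modulus at least $c_0$. One pair $(i,s)$ serves a subset $Z'$ of positive upper uniform density. Multiply each $u_x$, $x \in Z'$, by a unimodular constant to make this integral positive, and put
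$$
u(\rho) = \sum_{x \in Z'} \psi(\rho-x)u_x(\rho).
$$
This vector is bounded on $\mathbb R$, and $P^0(e^{i\rho T})u(\rho) \to 0$ as $\rho \to \pm\iy$. The Fourier spectrum of each component $u_i$ lies in $[a_i-2\eta,b_i+2\eta]$.

Choose intervals $J_n$ with $|J_n| \to \iy$ and $\liminf \#(Z' \cap J_n)/|J_n| > 0$. Passing to a subsequence, we may assume that all the limits
$$
c(\nu) = \lim_{n\to\iy} \frac{1}{|J_n|} \int_{J_n} u(\rho)e^{-i(s+\nu\cdot T)\rho}\,d\rho, \qquad \nu \in \mathbb Z^m,
$$
exist. By construction, $c(0) \ne 0$. The formal series $c = \sum c(\nu)z^\nu$ satisfies $P^0c = 0$, and $c_i(\nu) = 0$ unless $s + \nu\cdot T \in [a_i-2\eta,b_i+2\eta]$. For a scalar Laurent polynomial $p$, the series $pc$ corresponds to the function $p(e^{i\rho T})u(\rho)$. So (A1) and Bessel's inequality give
\begin{equation} \label{bessel}
\|pc\|_2 \le C\|p\|_2,
\end{equation}
where $\|\cdot\|_2$ is the $\ell^2$-norm of the coefficients.

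3. Let $Q_R = \mathbb Z^m \cap [-R,R]^m$ and $Q_R' = \{\nu \in Q_R \colon |\nu\cdot T - s| \le \eta\}$. Since $m \ge 2$, Weyl's equidistribution theorem gives $\#Q_R' \ge c_1R^{m-1}$ for large $R$. Consider the operator that maps a polynomial $p$ with exponents in $Q_R'$ to the part $F$ of $pc$ with exponents in $Q_R$. Its norm is bounded by \eqref{bessel}, and the square of its Hilbert-Schmidt norm is at least $|c(0)|^2\,\#Q_R'$. Hence its rank is at least $c_2R^{m-1}$.

Every such $F$ has the required frequencies. Since $P^0pc = 0$, the exponents of $P^0F$ lie within a fixed distance from the boundary of the cube, and in a fixed layer $|\nu\cdot T| \le C$. All $T_j$ are nonzero, so there are only $O(R^{m-2})$ such exponents. For large $R$, some $F \ne 0$ in the range of the operator therefore satisfies $P^0F = 0$.
\end{proof}

\medskip

{\bf 4.2. The algebraic model.}
We replace $e^{i\rho T_j}$ by independent variables $z_j$ and work over the field $\F = \mathbb C(z_1,\dots,z_m)$. In Subsections 4.2 and 4.3, the weights may be any nonzero real numbers satisfying (A2).

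A {\it half-edge} $h$ is an edge together with one of its ends, and $\bar h$ is the same edge with the other end. We write $z_h, \be_h, T_h$ for the quantities related to the edge. To each edge we assign a two-dimensional space of ``solutions'' with the basis $y_h, y_{\bar h}$. A solution $y = \sum a_hy_h$ on $G$ has at $h$ the value and the derivative
$$
y(h) = a_h + z_ha_{\bar h}, \qquad \partial y(h) = a_h - z_ha_{\bar h}.
$$
This imitates $y_h = e^{i\rho x}$ and $\partial = (i\rho)^{-1}d/dx$, where $x$ is the distance from the vertex of $h$.

Let $\Psi_k$ be the solution that satisfies \eqref{MC} in $I$, equals $1$ in $v_k$, and vanishes in the other vertices outside $I$. These conditions form the system $Aa = -s_k$. Here $s_k$ has the entries $\be_h$ for the half-edges at $v_k$ and zeros elsewhere. The symmetric matrix $A$ has the entries $A_{h\bar h} = -\be_hz_h$ and, for the half-edges at a vertex $v$, the diagonal block
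$$
A^v = \Bigl[\frac{2\be_h\be_{h'}}{\kappa_v}\Bigr] - \diag(\be_h) \quad (v \in I), \qquad A^v = -\diag(\be_h) \quad (v \notin I).
$$
Its other entries vanish. For $v \in I$, the matrix $(A^v)^{-1}$ has the off-diagonal entries $2/\kappa_v$ and the diagonal entries $2/\kappa_v - 1/\be_h$. By (A2), they are all finite and nonzero.

Let $X$ be a sum of bilinear forms, one on the solution space of each edge. Its $4m$ coordinates are
\begin{equation} \label{coord}
r_h = X(y_h,y_h), \qquad \tau_h = z_h^{-1}X(y_h,y_{\bar h}).
\end{equation}
We also regard $X$ as a matrix, and denote by $\de$ the derivative at $t = 0$ when $A$ is replaced by $A - tX$. Put
$$
\Phi_{kl}(X) = X(\Psi_k,\Psi_l) = \de(s_k^TA^{-1}s_l), \qquad K = \{X \in \F^{4m} \colon \Phi_{kl}(X) = 0, \ v_k,v_l \in B\}.
$$

The Neumann series at $z = 0$ represents $A^{-1}$ as a sum over walks. A passage along $e_j$ contributes $\be_jz_j$, and a visit to $v$ contributes an entry of $(A^v)^{-1}$. In a vertex outside $I$ a walk can only be reflected. For a path $\pi$, put $z^\pi = \prod_{e_j \in \pi}z_j$. We obtain the following property.

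\smallskip

(W) Every monomial in $(A^{-1}s_k)_h$, or in a coefficient of the linear form $\de(A^{-1}s_k)_h$, is divisible by $z^\pi$ for some path $\pi$ from $v_k$ to the vertex of $h$ with the inner vertices in $I$.

\smallskip

The space $K$ contains the following {\it trivial} forms of a pair $(y,\tilde y)$, where the sums are taken over the half-edges at $v$:
\begin{equation} \label{triv}
\begin{array}{l}
\sum t_h\,y(h)\tilde y(h), \quad v \in V, \quad t_h \in \mathbb C, \quad \text{with } \sum t_h = 0 \text{ if } v \in U; \\[1mm]
\sum \be_h\,\partial y(h)\tilde y(h) \quad \text{and} \quad \sum \be_h\,y(h)\partial\tilde y(h), \quad v \notin B.
\end{array}
\end{equation}
Choose a basis of the vectors $(t_h)$ at each vertex. If $m_0$ is the number of hidden edges, we obtain forms $\ga_1,\dots,\ga_g$, where
\begin{equation} \label{g}
g = 2m + 2m_0 + |I| - |B|.
\end{equation}
Denote their span by $\Gamma$, and put $\ga = \ga_1\wedge\dots\wedge\ga_g$. The coordinates $(r_h,r_{\bar h},\tau_h,\tau_{\bar h})$ of the forms $y\tilde y$, $\partial y\,\tilde y$, $y\,\partial\tilde y$ at $h$ are
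\begin{equation} \label{trivc}
(1,z_h^2,1,1), \qquad (1,-z_h^2,1,-1), \qquad (1,-z_h^2,-1,1).
\end{equation}

The forms $\ga_i$ are linearly independent, even at $z = 0$. Indeed, consider a vanishing combination of the three types in \eqref{triv} with coefficients $t_h,\xi_v,\eta_v$, where $\xi_v = \eta_v = 0$ on $B$. The differences $\tau_h - \tau_{\bar h}$ show that $\xi_v - \eta_v$ is constant, hence zero. The remaining coordinates give $t_h + \be_h(\xi_v+\eta_v) = 0$ and $t_h + t_{\bar h} = 0$. Summing the first relation over $h$ at $v \in I$, we obtain $\xi_v = \eta_v = t_h = 0$ on $U$. The second relation then extends this to $\partial G \setminus B$.

For $w \in \mathbb R^m$, define a non-Archimedean absolute value on $\F$ and a norm on $\F^{4m}$ by
$$
\Bigl|\sum c_\nu z^\nu\Bigr|_w = \max_{c_\nu \ne 0}e^{-\nu\cdot w}, \qquad
\|X\|_w = \max_h \Bigl\{|\tau_h|_w, \ \frac{|r_h|_w}{\max(1,|z_h|_w^2)}\Bigr\}.
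$$
On exterior powers we use the maximum norm in which the weights of the coordinates are multiplied. By \eqref{trivc}, $\|\ga\|_w \le 1$ for all $w$.

For a subspace $W \ne 0$, let $\om_W$ be the exterior product of a basis, scaled so that its coordinates are Laurent polynomials without a common factor. It is unique up to a monomial. Put
$$
H_W(w) = \log\|\om_W\|_w.
$$

Finally, the model has a symmetry, which we call the {\it reversal} of an edge $e_j$. Replace $y_h$ by $z_j^{-1}y_{\bar h}$ for both its half-edges, replace $\partial$ by $-\partial$ on $e_j$, and replace $(z_j,\be_j,w_j)$ by $(z_j^{-1},-\be_j,-w_j)$. We obtain a model of the same form with the same $\Psi_k$, and (A2) is preserved. The new coordinates of $X$ on $e_j$ are $z_j^{-2}r_{\bar h}$ and $\tau_{\bar h}$. Hence $K$, the norms, and the functions $H_W$ are preserved.

\medskip

{\bf 4.3. Convexity.}
Fix $v_k \in B$ and an edge $e_j$. Write $z = z_j$, $\be = \be_j$, and let $\F'$ be the field of rational functions of the other variables. Let $w_j = t$ be arbitrary, and let the other coordinates $w'$ of $w$ be positive and rationally independent. We omit the index $w$. The sign $\equiv$ means equality up to terms of absolute value less than $1$ at $t = 0$.

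Number the two half-edges of $e_j$ by $1,2$. Write $A = A_0 - Y$, where $A_0$ does not depend on $z$ and $Y$ consists of the block $\be z\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $R$ be the $2\times2$ block of $A_0^{-1}$, and let $\al$ be the part of $A_0^{-1}s_k$, with the indices $1,2$. The resolvent identity gives
\begin{equation} \label{res}
s_k^TA^{-1}s_k = n_0 + \frac{\al^TQ\al}{d}, \qquad n_0 = s_k^TA_0^{-1}s_k, \quad d = \det(\mathbf 1 - RY), \quad Q = Y - \det Y\cdot\adj R.
\end{equation}
The ends of $e_j$ are different, so $|R_{12}| < 1$. By (A2), $|R_{11}| = |R_{22}| = 1$.

Consider the paths described in (A4) that do not contain $e_j$. Exactly one of them, $\pi$, has the largest $|z^\pi|$. We choose the numbering so that $\pi$ ends at the vertex of the half-edge $1$. The coefficient of $z^\pi$ in $\al_1$ comes from a single walk and is nonzero. If the vertex of the half-edge $2$ is outside $I \cup \{v_k\}$, then $\al_2 = \de\al_2 = 0$. In all cases, (W) shows that
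$$
|\al_1| = |z^\pi| > |\al_2|.
$$
It also shows that the linear forms $\de R$ and $\ell := \de\al_1/\al_1$ have coefficients of absolute value at most $1$, and that $\de\al_2/\al_1$ has coefficients of absolute value less than $1$. These forms involve only the vector $X'$ of the coordinates of $X$ on the other edges. The polynomials $d$ and $p := \al^TQ\al/\al_1^2$ have degree two in $z$, and
\begin{equation} \label{dp}
d = 1 - 2\be R_{12}z - \be^2z^2\det R \equiv 1 - \be^2R_{11}R_{22}z^2, \qquad p \equiv \be^2R_{22}z^2, \qquad p(0) = 0.
\end{equation}
Their resultant has absolute value $1$. Thus {\it $d$ and $p$ have no common root.}

The form $\Phi_{kk}$ depends only on the symmetric part of $X$. So in this subsection we take $\de$ along this part, and put
$$
\tau = \frac{\tau_1+\tau_2}{2}, \qquad \zeta = \frac{\de d}{d}, \qquad \mu = \frac{\de n_0}{\al_1^2}.
$$
Note that $\mu$ is a linear form in $X'$ with coefficients in $\F'$, which may be large. We have $\de\det Y = -2\be z^2\tau$ and $d = 1 - \operatorname{tr}(RY) + \det R\det Y$. Therefore the definition of $\zeta$ and the equation $\Phi_{kk}(X) = 0$ take the form
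\begin{align}
R_{11}r_1 + R_{22}r_2 &= \sigma_1 - \zeta d, \label{loc1} \\
r_1 + (\al_2/\al_1)^2r_2 &= \zeta p - \mu d - \sigma_2. \label{loc2}
\end{align}
Here $\sigma_i = z\sigma_{i1} + z^2\sigma_{i2}$, and $\sigma_{i1},\sigma_{i2}$ are linear forms in $(X',\tau)$ whose coefficients lie in $\F'$ and have absolute value at most $1$. Moreover, coefficientwise,
\begin{equation} \label{sigma}
\sigma_2 \equiv z^2(2\be^2R_{22}\,\ell + \be^2\de R_{22} + 2\be R_{22}\,\tau).
\end{equation}

\begin{lem} \label{lem:theta}
For $X \in K$, put $\Theta X = (X',\tau_1,\tau_2,\zeta,\mu)$. Then for every $t$ the norm $\|X\|$ equals the largest absolute value of the components of $\Theta X$. If the coordinates of $X$ lie in $\F'[z,z^{-1}]$, then so do the components of $\Theta X$.
\end{lem}

\begin{proof}
Put $Z = \max(1,|z|^2)$. Then $|d| = Z$, $|p| \le Z$, and $|\sigma_i| \le Z\max(\|X'\|,|\tau|)$. The determinant of the left-hand sides of \eqref{loc1}, \eqref{loc2} has absolute value $1$. So $|r_1|/Z$ and $|r_2|/Z$ do not exceed the norm of $\Theta X$. Conversely, \eqref{loc1} gives $|\zeta| \le \|X\|$, and then \eqref{loc2} gives $|\mu| \le \|X\|$.

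If $X$ is a Laurent polynomial in $z$, then so is $\mu$. By \eqref{loc1} and \eqref{loc2}, so are $\zeta d$ and $\zeta p$. Since $d$ and $p$ are coprime, the same holds for $\zeta$.
\end{proof}

\begin{lem} \label{lem:convex}
For every subspace $W \ne 0$ of $K$, we have $H_W(T) + H_W(-T) \ge 0$. In the case of equality, $\om_W$ can be normalized so that $H_W = 0$ identically. Then, for every choice of $k$, $j$, $w'$ as above, the space $\Theta W$ has a basis over $\F'$.
\end{lem}

\begin{proof}
The vectors of $W$ with coordinates in the principal ideal domain $\F'[z,z^{-1}]$ form a free module, which is a direct summand of the module of all such vectors. The exterior product of its basis $X_1,\dots,X_n$ therefore has coprime coordinates. By Gauss's lemma, we can choose the basis so that this product equals $\om_W$.

An isometry of spaces with non-Archimedean maximum norms preserves the norms of exterior products. Indeed, Gaussian elimination with maximal pivots makes a basis orthogonal without changing its product, and for an orthogonal system the norm of the product is the product of the norms. Hence, by Lemma~\ref{lem:theta},
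\begin{equation} \label{Hline}
\Theta X_1\wedge\dots\wedge\Theta X_n = \sum_i\om_iz^i, \qquad H_W(w) = \max_i(\log|\om_i| - it),
\end{equation}
where the sum is finite and the vectors $\om_i$ have components in $\F'$. Thus $H_W$ is convex in $w_j$. By reversing edges, we obtain this for any signs of $w'$, and by continuity for all $w'$.

In each closed orthant, $H_W$ is the maximum of finitely many linear functions with integer coefficients. At a generic point of a hyperplane $w_j = 0$, its gradient jumps in the direction of the $j$-th axis, and we have shown that the jump is nonnegative. So $H_W$ is convex on generic lines, hence on $\mathbb R^m$. Consequently, $H_W(w) = \max_{\nu \in \Pi}\nu\cdot w$ for a finite set $\Pi \subset \mathbb Z^m$, and
$$
H_W(T) + H_W(-T) = \max_{\nu \in \Pi}\nu\cdot T - \min_{\nu \in \Pi}\nu\cdot T \ge 0.
$$
In the case of equality, $\Pi$ is a single point by (A1). Multiplying $\om_W$ by a monomial, we obtain $H_W = 0$. Then only $\om_0$ is present in \eqref{Hline}, which proves the last claim.
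\end{proof}

\medskip

{\bf 4.4. The case of equality.}

\begin{lem} \label{lem:rigid}
If $\Gamma \subset W \subset K$ and $H_W(T) + H_W(-T) = 0$, then $W = \Gamma$.
\end{lem}

\begin{proof}
Normalize $\om_W$ as in Lemma~\ref{lem:convex}. Since $\|\om_W\|_w = 1$ for all positive $w$, the vector $\om_W$ contains no negative powers and does not vanish at the origin. By Cramer's rule, $W$ has a basis that is regular and linearly independent at the origin. Let $W_0 \subset \mathbb C^{4m}$ be the span of its values there. It suffices to prove that $\dim W_0 \le g$.

Let $X \in W$ be regular at the origin, with the value $X_0$. In this proof, $r_h$ and $\tau_h$ are the coordinates of $X_0$ unless stated otherwise.

1. The value of $\Phi_{kk}(X)$ at the origin gives
\begin{equation} \label{condB}
\sum_{h \text{ at } v_k}r_h = 0, \qquad v_k \in B.
\end{equation}
Put $c_v = \kappa_v^{-1}\sum_{h \text{ at } v}r_h$ for $v \in I$, and $c_v = 0$ for $v \in B$. For a main edge $e_j = [u,v]$ with the half-edges $h,\bar h$, put
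$$
\theta_j = \frac{\tau_h+\tau_{\bar h}}{2\be_j} - \frac{r_h+r_{\bar h}}{\be_j} + c_u + c_v, \qquad \vartheta_h = \frac{\tau_h-\tau_{\bar h}}{2\be_j}.
$$
For a path $\pi$, let $\theta(\pi)$ be the sum of $\theta_j$ over its edges. For an oriented path or cycle, let $\vartheta(\pi)$ be the sum of $\vartheta_h$ over the half-edges through which it enters its edges.

Let us compute the logarithmic derivatives, along $X_0$, of the factors in the sum over walks. For a passage from $h$ to $\bar h$ we obtain $\tau_h/\be_h$. For a diagonal entry of $(A^v)^{-1}$, $v \in B$, we obtain $-r_h/\be_h$. For an off-diagonal entry of $(A^v)^{-1}$, $v \in I$, the formula $\de(A^v)^{-1} = (A^v)^{-1}\diag(r_h)(A^v)^{-1}$ gives
\begin{equation} \label{vertex}
2c_v - r_h/\be_h - r_{h'}/\be_{h'}.
\end{equation}

Let $\pi$ be a $B$-path from $v_k$ to $v_l$. No other path from $v_k$ to $v_l$ is contained in $\pi$. So, by (W), the coefficient of $z^\pi$ in $\Phi_{kl}(X)$ depends only on $X_0$ and comes from the single walk $\pi$. It is a nonzero multiple of $\theta(\pi) + \vartheta(\pi)$. The same coefficient in $\Phi_{lk}(X)$ is a nonzero multiple of $\theta(\pi) - \vartheta(\pi)$. Hence
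\begin{equation} \label{paths}
\theta(\pi) = \vartheta(\pi) = 0 \quad \text{for every $B$-path } \pi.
\end{equation}

2. Let an inner vertex $x$ divide $\pi$ into the parts $\pi_k$ and $\pi_l$. Suppose that some edge $e_j$ joins $x$ to a vertex outside $\pi$. We claim that
\begin{equation} \label{half}
\theta(\pi_k) = \theta(\pi_l) = 0.
\end{equation}
Apply Subsection~4.3 to $e_j$ with $t = 0$. Choose $w'$ so that each of its coordinates outside $\pi$ exceeds the sum of its coordinates on $\pi$. Then the dominant paths from $v_k$ and $v_l$ are $\pi_k$ and $\pi_l$, and the half-edge $1$ is at $x$ in both cases. We mark by the indices $k,l$ the objects that depend on the observed vertex.

By Lemma~\ref{lem:convex}, there is $\hat X \in W$ such that $\Theta_k\hat X$ is the value of $\Theta_kX$ at $z_j = 0$. Relations \eqref{loc1}, \eqref{loc2} at $z_j = 0$ show that this value has norm at most $1$. By Lemma~\ref{lem:theta}, $\|\hat X\| \le 1$. Furthermore, $\hat X'$ does not depend on $z_j$, and $\hat X' \equiv X_0'$. So the quantities $\mu_k,\mu_l,\ell_k,\ell_l$ computed for $\hat X$ lie in $\F'$, and their absolute values are at most $1$.

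Write \eqref{loc2} for $\hat X$ with the indices $k$ and $l$, and subtract. The quantities $R$, $d$, $\zeta$, $\tau$ are the same in both equations. By \eqref{dp} and \eqref{sigma},
$$
(\mu_k-\mu_l)(1 - \be^2R_{11}R_{22}z_j^2) + 2\be^2R_{22}(\ell_k-\ell_l)z_j^2 \equiv 0.
$$
Comparing the coefficients, we obtain $\ell_k \equiv \ell_l$.

Up to a small term, $\ell_k$ is the logarithmic derivative of the coefficient of $z^{\pi_k}$ in $\al_1$ along the symmetric part of $X_0'$. By \eqref{vertex}, it equals $\theta(\pi_k)$ plus a term that comes from the vertex $x$ and is the same for $k$ and $l$. Thus $\theta(\pi_k) = \theta(\pi_l)$. Together with \eqref{paths}, this proves \eqref{half}.

3. We show that $\theta_j = 0$ on every $B$-path $\pi$, by induction on the number of its edges. In view of \eqref{paths}, it is enough to prove \eqref{half} for each inner vertex $x$. There is an edge $[x,v]$ that does not belong to $\pi$. If $v$ lies outside $\pi$, we apply part~2. Otherwise this edge is a chord of $\pi$. As $G$ has no multiple edges, the chord produces a shorter $B$-path, which contains $\pi_k$ or $\pi_l$. Then \eqref{half} follows from the induction hypothesis and \eqref{paths}. By (A3), $\theta_j = 0$ for all main edges.

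4. By \eqref{paths}, $\vartheta$ vanishes on every path with both ends in $B$. Given a cycle, take a $B$-path through one of its edges. Its first and last vertices on the cycle are different. Joining them by either arc of the cycle, we obtain two paths with the ends in $B$, whose difference is the cycle. So $\vartheta$ vanishes on all cycles. Hence $\vartheta_h$ on the main edges is the increment of a function on $U$ that vanishes on $B$.

It remains to count parameters. By \eqref{condB}, the numbers $r_h$ depend on $2m-|B|$ parameters. The numbers $\tau_h$ on the hidden edges give $2m_0$ parameters. On the main edges, $\tau_h+\tau_{\bar h}$ is determined by $\theta_j = 0$, and the differences $\tau_h-\tau_{\bar h}$ depend on $|I|$ parameters. By \eqref{g}, $\dim W_0 \le g$.
\end{proof}

\medskip

{\bf 4.5. Proof of Lemma~\ref{lem:weyl}.}
Fix $k \ne l$. The functions $\Delta_{kl} = \Delta_0M_{kl}$ and $\Delta^{kl} = \Delta_0(M_{kk}M_{ll} - M_{kl}^2)$ are of the form described in (F1). The identity $\Delta_{kl}^2 + \Delta_0\Delta^{kl} = \Delta_k\Delta_l$ yields
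\begin{equation} \label{offd}
(i\rho)^{m-|I|-1}(\Delta_{kl}+\tilde\Delta_{kl})f_1 + (i\rho)^{m-|I|}\Delta_0f_2 = 0,
\end{equation}
where $f_1 = i\rho(\Delta_{kl}-\tilde\Delta_{kl})$ and $f_2 = \Delta^{kl}-\tilde\Delta^{kl}$. By (F1), the coefficients in \eqref{offd} equal $2P_{kl}(e^{i\rho T}) + o(1)$ and $P_0(e^{i\rho T}) + o(1)$ for certain Laurent polynomials $P_{kl}$, $P_0$. Both $f_1$ and $f_2$ belong to $\E[-|G|,|G|]$. By (F2), $M_{kl} = O(|\rho|e^{-T_{\min}|\rho|})$ on the imaginary axis. So the Phragm\'en-Lindel\"of principle gives $f_1 \in \E[-|G|+T_{\min}, |G|-T_{\min}]$.

For $q = 0$, the block \eqref{block} divided by $i\rho$ equals
$$
\frac{\be_j}{1-z_j^2}\begin{pmatrix}1+z_j^2 & -2z_j \\ -2z_j & 1+z_j^2\end{pmatrix}.
$$
Apply the identity $\det(\mathbf 1 - X_1X_2) = \det(\mathbf 1 - X_2X_1)$ to the rank-one terms of the blocks $A^v$. This shows that $\det A$ is a nonzero constant times $\det(N_{II}/(i\rho))\prod(1-z_j^2)$. Also $M_{kl}/(i\rho) = -2s_k^TA^{-1}s_l$ for $q = 0$. Thus, up to monomial factors,
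$$
P_0 = \det A, \qquad P_{kl} = \det A\cdot s_k^TA^{-1}s_l.
$$

These polynomials are coprime. Otherwise, for some $j$, they have a common nonzero root $z_j$ in the algebraic closure of $\F'$. We use the notation of Subsection~4.3 and write $\al^{(k)},\al^{(l)}$ for the vectors $\al$. Since $\det A = d\det A_0$, the analogue of \eqref{res} shows that $d = 0$ and $\al^{(k)T}Q\al^{(l)} = 0$ at this root. The matrix $Q$ is symmetric, and $\det Q = d\det Y = 0$. Hence
$$
(\al^{(k)T}Q\al^{(k)})(\al^{(l)T}Q\al^{(l)}) = (\al^{(k)T}Q\al^{(l)})^2 = 0.
$$
This is impossible, because $d$ and $p$ have no common root for either observed vertex.

Call the difference of the largest and the smallest frequency of a Laurent polynomial its {\it width}. Widths add under multiplication. The polynomial $\det A$ contains the monomials $1$ and $\prod z_j^2$, so $P_0$ has width $2|G|$.

Suppose that $f_1 \not\equiv 0$. Lemma~\ref{lem:alg} with $\eps < T_{\min}$ gives $(F_1,F_2) \ne 0$ such that $2P_{kl}F_1 + P_0F_2 = 0$ and the frequencies of $F_1$ lie in an interval shorter than $2|G|$. Since $P_0$ divides $F_1$, we obtain $F_1 = 0$ and then $F_2 = 0$, a contradiction. So $M_{kl} = \tilde M_{kl}$. \hfill$\Box$

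\medskip

{\bf 4.6. Proof of Lemma~\ref{lem:gauge}.}
1. For a half-edge $h$, let $x$ be the distance from its vertex. Let $y_h(x,\rho)$ be the solution of \eqref{eqv} on this edge that has the same Cauchy data at $x = T_h$ as $e^{i\rho x}$. It is entire in $\rho$, and the standard estimates give
\begin{equation} \label{jost}
|y_h| + \frac{|y_h'|}{1+|\rho|} \le C\exp\bigl(-T_h\operatorname{Im}\rho + (T_h-x)|\operatorname{Im}\rho|\bigr).
\end{equation}
For real $\rho$, both $y_h$ and $y_h'/(i\rho)$ equal $e^{i\rho x} + O(\rho^{-1})$. In particular, $y_h,y_{\bar h}$ form a basis for large real $\rho$, and hence for all $\rho$ outside a discrete set. Define $\tilde y_h$ in the same way.

We now consider bilinear forms of a solution $y$ for $q$ and a solution $\tilde y$ for $\tilde q$. Their coordinates are defined by \eqref{coord}, with $z_h = e^{i\rho T_h}$ and with tildes in the second argument. Define $\ga_i(\rho)$ by \eqref{triv}, where $\partial$ is the derivative into the edge divided by $i\rho$. Put
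$$
X_*(y,\tilde y) = \sum_j\be_j\int_0^{T_j}(q_j-\tilde q_j)y_j\tilde y_j\,dx, \qquad
\Omega(\rho) = \rho^g\,X_*\wedge\ga_1(\rho)\wedge\dots\wedge\ga_g(\rho).
$$
Our aim is to show that $\Omega \equiv 0$.

By \eqref{jost}, the coordinates of $X_*$ and $\rho\ga_i(\rho)$ are entire and grow at most polynomially in the upper half-plane. So the coordinates of $\Omega$ lie in $\E[0,b]$ for some $b$. Let $\Omega^-$ be the coordinate vector of the same exterior product when $\rho$ is replaced by $-\rho$ in the bases and in \eqref{coord}. Then $\Omega^-(\rho) = \pm\Omega(-\rho)$, and its components lie in $\E[-b,0]$.

For large real $\rho$, the pair $(\Omega,\Omega^-)$ satisfies three groups of linear equations.

(a) $\Omega^- = J(\rho)\Omega$. Here $J(\rho) = J^0(e^{i\rho T}) + o(1)$, and $J^0$ is induced by the reversal of all the edges. This follows from $y_h(\cdot,-\rho) = e^{-i\rho T_h}y_{\bar h}(\cdot,\rho) + o(1)$, which holds for the Cauchy data.

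(b) $\Omega\wedge\ga_i(\rho) = 0$, where $\ga_i(\rho) = \ga_i(e^{i\rho T}) + o(1)$.

(c) Write the conditions for $\Psi_k$ in the basis $y_h$ as in Subsection~4.2. We obtain $A(\rho)a = -s_k$ with $A(\rho) = A(e^{i\rho T}) + o(1)$. Let $\hat\Psi_k$ be the solution with the coefficients $-\adj A(\rho)\,s_k$, and let $\hat{\tilde\Psi}_l$ be its analogue for $\tilde q$. The functional $X \mapsto X(\hat\Psi_k,\hat{\tilde\Psi}_l)$ equals $(\det A)^2\Phi_{kl}$ at $z = e^{i\rho T}$, up to $o(1)$. It vanishes on all $\ga_i(\rho)$. By Green's formula, its value on $X_*$ is $\det A(\rho)\det\tilde A(\rho)(\tilde M_{kl}-M_{kl}) = 0$. So the contraction of $\Omega$ with this functional vanishes.

2. Suppose that $\Omega \not\equiv 0$. By Lemma~\ref{lem:alg}, for each $\eps > 0$ the limiting equations have a solution $(\Omega_\eps,J^0\Omega_\eps) \ne 0$ in Laurent polynomials. The frequencies of $\Omega_\eps$ are at least $-\eps$, and those of $J^0\Omega_\eps$ are at most $\eps$. This means that $\|\Omega_\eps\|_{\pm T} \le e^\eps$. By (b), $\Omega_\eps = \ga\wedge X$ for some $X \notin \Gamma$. By (c), $X \in K$.

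Let $W_\eps$ be the span of all $X \in K$ such that $\ga\wedge X$ is a Laurent polynomial and $\|\ga\wedge X\|_{\pm T} \le e^\eps$. These spaces contain $\Gamma$ strictly, and they decrease as $\eps$ decreases. So they coincide with one space $W \ne \Gamma$ for all small $\eps$.

We have $\ga = f\om_\Gamma$ with a Laurent polynomial $f$, and
$$
0 \ge \log\|\ga\|_T + \log\|\ga\|_{-T} = \operatorname{width}f + H_\Gamma(T) + H_\Gamma(-T).
$$
By Lemma~\ref{lem:convex}, $f$ is a monomial and $\|\ga\|_{\pm T} = 1$. Thus $\ga$ has norm $1$ also in the maximum norm associated with any irreducible Laurent polynomial. For each of these norms, $\|\ga\wedge X\|$ is the distance from $X$ to $\Gamma$. Consequently,
\begin{equation} \label{had}
\|\ga\wedge X_1\wedge\dots\wedge X_n\| \le \prod_{i=1}^n\|\ga\wedge X_i\|.
\end{equation}

Choose a basis $X_1,\dots,X_n$ of $W$ modulo $\Gamma$ among the vectors that span $W_\eps$. By \eqref{had} for the irreducible polynomials, $\ga\wedge X_1\wedge\dots\wedge X_n$ has no denominator. So it is a multiple of $\om_W$ by a Laurent polynomial. By \eqref{had} for $w = \pm T$, we obtain $H_W(T) + H_W(-T) \le 2n\eps$. Letting $\eps \to 0$ and using Lemmas~\ref{lem:convex} and~\ref{lem:rigid}, we conclude that $W = \Gamma$. This contradiction proves that $\Omega \equiv 0$.

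3. Since $\ga \ne 0$, the forms $\ga_i(\rho)$ are linearly independent for some large real $\rho$, and hence outside a discrete set. So, outside a discrete set, $X_*$ is a linear combination of them. Evaluate this relation on solutions that are continuous on $G$, vanish on $\partial G \setminus B$, and have arbitrary values in $U$. The forms of the first type in \eqref{triv} vanish on such solutions, and Green's formula gives
$$
\tilde N - N = N\xi + \eta\tilde N,
$$
where $\xi$ and $\eta$ are diagonal matrices vanishing on $B$. Put $D = \mathbf 1 + \xi$. For a main edge $e_j = [u,v]$, the off-diagonal entries give
$$
(1-\eta_u)S_j/\tilde S_j = D_v, \qquad (1-\eta_v)S_j/\tilde S_j = D_u.
$$
If $(1-\eta_u)D_u = 1$, these relations imply $D_uD_v = S_j/\tilde S_j$ and $(1-\eta_v)D_v = 1$. Moving from $B$ along the main edges, we find that $\mathbf 1 - \eta = D^{-1}$ and that $D_v$ has the stated form. This proves \eqref{DND}. \hfill$\Box$

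\medskip

{\bf 4.7. Proof of Lemma~\ref{lem:D}.}
Fix $\la_0 \in \mathbb C$, and let $\ord$ denote the order at $\la_0$, negative for a pole. Put $n_v = \ord D_v$, so that $n_v = 0$ on $B$. By \eqref{DND},
\begin{equation} \label{ord}
\ord\tilde N_{vv} = \ord N_{vv} + 2n_v, \qquad \ord\tilde S_j = \ord S_j - n_u - n_v
\end{equation}
for $v \in U$ and for every main edge $e_j = [u,v]$. By (F3), $|n_v| \le 1$. If $n_v = 1$, then $N_{vv}$ has a pole and $\tilde N_{vv}$ has a zero. If $n_v = -1$, the opposite holds. By non-resonance, at most one edge $e_*$ has the Dirichlet eigenvalue $\la_0$ for $q$. In this proof, neighbours are taken in $U$. By (A2) and (A3), each vertex of $I$ has at least two neighbours.

Let $n_u = -1$, and let $e_j = [u,v]$ be a main edge. Then $\ord S_j = 0$ and $\ord\tilde S_j = 1 - n_v$. So either $n_v = 1$, or $n_v = 0$ and $\tilde N_{vv}$ has a pole. In both cases $N_{vv}$ has a pole, that is, $v$ is an end of $e_*$. Thus {\it if $n_u = -1$, then the neighbours of $u$ are exactly the two ends of $e_*$.}

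Suppose that $n_v = 1$. Then $v$ is an end of $e_*$, and $\ord\tilde S_j = 0$ for all $e_j \in E_v$. By \eqref{ord}, $n_u = -1$ for each neighbour $u$ joined to $v$ by an edge other than $e_*$. These vertices, together with $v$, form a subset of $I$ that is connected with the rest of $U$ only through the other end of $e_*$. So no $B$-path passes through $v$, contrary to (A3). Hence $n_v \le 0$ for all $v$.

Suppose that $n_u = -1$, and let $e_* = [v',v'']$. Then $n_{v'} = n_{v''} = 0$, and $\tilde S_j(\la_0) = 0$ for all three edges of the triangle $u,v',v''$. The residue of the submatrix of $N$ with the indices $v',v''$ is singular. By \eqref{DND}, the same is true for $\tilde N$. However, by (F3), the latter residue is the sum of a negative semidefinite matrix coming from $e_*$ and a diagonal matrix with negative entries. So it is nonsingular, a contradiction.

Thus $D_v$ has neither zeros nor poles. Being a quotient of entire functions of order at most $1/2$, it is constant. By (F2), it tends to $1$ as $\la \to -\iy$. \hfill$\Box$

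\bigskip

{\large\bf 5. Examples}

\medskip

In this section, the matching conditions are standard. We use one more classical fact \cite{Mar77, FY01}. For $q_j \in L_2$, finitely many of the pairs $(\la_n,\varphi_n'(u)^2)$ in (F4) can be replaced by arbitrary ones, as long as the eigenvalues remain real and distinct and the second numbers remain positive. The new data correspond to a real potential in $L_2$. In the corresponding diagonal entry of \eqref{block}, only the partial fractions of these pairs change.

\begin{example}
Let $G$ be the complete graph on four vertices, and let $B$ consist of two of them. If the lengths satisfy (A1), three spectra determine a non-resonant potential on all six edges. The same holds for the cube, the Petersen graph, and the fullerene graph with $90$ edges.

The assumption (A1) cannot be omitted. If all the lengths in the complete graph are equal, the transposition of the two unobserved vertices preserves the three spectra. It changes every potential that takes different constant values on different edges, and such a potential can be chosen non-resonant.
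\end{example}

\begin{example}
Consider the tree from \cite[Section~5]{BS15}. Its internal edge $e_3$ meets $e_1,e_2$ at one end and $e_4,e_5$ at the other. The boundary vertices of $e_1$ and $e_4$ are observed. In \cite{BS15}, the potential is recovered from the three corresponding spectra and from $q_3$. By Theorem~\ref{thm:main}, $q_3$ is not needed if (A1) holds and $q$ is non-resonant.

For resonant potentials, uniqueness without $q_3$ can fail. Choose constant potentials such that $e_2,e_3,e_5$ have a common Dirichlet eigenvalue. Multiply the corresponding number $\varphi'^2$ at one end of $e_3$ by a factor $t$ close to $1$. Since $S_3$ does not change, the number $\varphi'^2$ at the other end is divided by $t$. These two changes in $N$ can be cancelled by changing the corresponding numbers on $e_2$ and $e_5$. We obtain a one-parameter family of potentials with the same $N$ and $S_j$, and hence with the same spectra.
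\end{example}

\begin{example}
Let $G$ be a star with three edges of rationally independent lengths, let $q = 0$, and let the boundary vertices $v_1,v_2$ of $e_1,e_2$ be observed. Exchange the first Dirichlet eigenvalues of $e_2$ and $e_3$, together with the numbers $\varphi'^2$ at the centre. The product $S_2S_3$ and the diagonal entry of $N$ at the centre do not change. So $\Lambda_0$ and $\Lambda_1$ are preserved, while the potential is not. Thus none of the spectra $\Lambda_k$ can in general be dropped from Theorem~\ref{thm:main}. The same exchange shows that uniqueness fails when two hidden edges have a common vertex.
\end{example}

\begin{thebibliography}{99}

\bibitem{AE25} S.A. Avdonin, J.K. Edward, An inverse problem on a metric graph with cycle, arXiv:2508.10121.

\bibitem{Bel04} M.I. Belishev, Boundary spectral inverse problem on a class of graphs (trees) by the BC method, Inverse Problems 20 (2004), 647--672.

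\bibitem{BK13} G. Berkolaiko, P. Kuchment, Introduction to Quantum Graphs, AMS, Providence, 2013.

\bibitem{Beu89} A. Beurling, Interpolation for an interval in $\mathbb R^1$, in: Collected Works, Vol.~2, Birkh\"auser, Boston, 1989.

\bibitem{Bon17} N.P. Bondarenko, An inverse problem for Sturm-Liouville operators on trees with partial information given on the potentials, arXiv:1711.05659.

\bibitem{BS15} N. Bondarenko, C.-T. Shieh, Partial inverse problems for Sturm-Liouville operators on trees, arXiv:1509.01534.

\bibitem{Borg46} G. Borg, Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

\bibitem{BW05} B.M. Brown, R. Weikard, A Borg-Levinson theorem for trees, Proc. R. Soc. A 461 (2005), 3231--3243.

\bibitem{DEL10} E.B. Davies, P. Exner, J. Lipovsk\'y, Non-Weyl asymptotics for quantum graphs with general coupling conditions, J. Phys. A 43 (2010), 474013.

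\bibitem{DP11} E.B. Davies, A. Pushnitski, Non-Weyl resonance asymptotics for quantum graphs, Anal. PDE 4 (2011), 729--756.

\bibitem{Elek03} G. Elek, On the analytic zero divisor conjecture of Linnell, Bull. London Math. Soc. 35 (2003), 236--238.

\bibitem{FY01} G. Freiling, V. Yurko, Inverse Sturm-Liouville Problems and Their Applications, Nova Science, Huntington, 2001.

\bibitem{GS01} B. Gutkin, U. Smilansky, Can one hear the shape of a graph?, J. Phys. A 34 (2001), 6061--6068.

\bibitem{KS99} T. Kottos, U. Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, Ann. Physics 274 (1999), 76--124.

\bibitem{Kur24} P. Kurasov, Spectral Geometry of Graphs, Birkh\"auser, Berlin, 2024.

\bibitem{KN05} P. Kurasov, M. Nowaczyk, Inverse spectral problem for quantum graphs, J. Phys. A 38 (2005), 4901--4915.

\bibitem{Mar77} V.A. Marchenko, Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

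\bibitem{Sch67} W.M. Schmidt, On heights of algebraic subspaces and diophantine approximations, Ann. of Math. 85 (1967), 430--472.

\bibitem{Yur05} V. Yurko, Inverse spectral problems for Sturm-Liouville operators on graphs, Inverse Problems 21 (2005), 1075--1086.

\bibitem{Yur10} V.A. Yurko, Inverse spectral problems for differential operators on arbitrary compact graphs, J. Inverse Ill-Posed Probl. 18 (2010), 245--261.

\bibitem{Yur16} V.A. Yurko, Recovering differential operators on spatial networks, arXiv:1510.00329.

\end{thebibliography}

\end{document}
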